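\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Interacting Langevin Diffusions: Convergence Without A Condition Number For Log-Concave Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langevin diffusions preconditioned by their own covariance are meant to sample as efficiently as if the covariance of the target were known. In this paper we prove that they do so, up to absolute constants, for every log-concave target, with no assumption of smoothness, strong convexity or bounded condition number. Our starting point is a Poincar\'e inequality in which the weight is the covariance of the test density rather than that of the target. Using it, we show that the mean-field equation recovers the target covariance in a time proportional to the initial relative entropy, which is optimal, and that it converges with the exact exponent of the ideally preconditioned dynamics. We then treat the corrected system of $J$ particles in $\R^d$. For all $J\ge d+2$ its spectral gap is at least a fixed power of $1-(d+1)/J$, uniformly over log-concave targets. In particular the gap is of order one if also $J\ge2d$. The dimension enters only through the Kannan--Lov\'asz--Simonovits constant, which has recently been shown to be bounded.
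\end{abstract}

\section{Problem Setting}

\subsection{Background}

Consider the problem of sampling from a density $\pi(u)\propto\exp(-\Phi(u))$ on $\R^d$, such as the posterior of a Bayesian inverse problem. Write $m(\rho)$ and $\CC(\rho)$ for the mean and covariance of a density $\rho$, and put $\Sigma=\CC(\pi)$. \citet{GHLS} proposed an ensemble of Langevin diffusions preconditioned by their empirical covariance, with mean-field equation
\begin{equation}\label{eq:NLFP}
\partial_t\rho=\nabla\cdot\Bigl(\rho\,\CC(\rho)\nabla\ln\frac{\rho}{\pi}\Bigr).
\end{equation}
Their convergence result for non-Gaussian targets (Proposition 2 of that paper) states that $\|\rho_t-\pi\|_{L^1}\le c\,e^{-\alpha\lambda_0t}$, provided that
\begin{equation}\label{eq:old}
D^2\Phi\succeq\lambda_0I_d\qquad\text{and}\qquad\CC(\rho_t)\succeq\alpha I_d\quad\text{for all }t .
\end{equation}
The second hypothesis concerns the unknown solution. They suggest that a functional inequality weighted by $\CC(\rho)$ should give a better result.

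The natural benchmark is the linear equation obtained from \eqref{eq:NLFP} on replacing $\CC(\rho)$ by $\Sigma$. For log-concave $\pi$ it has a spectral gap of order one. Our goal is to show that neither learning $\Sigma$ along the flow, nor estimating it from finitely many particles, costs more than a constant factor in the guarantees.

\subsection{Literature Review}

Affine invariant ensemble samplers go back to \citet{GW}. For Gaussian targets the first two moments of \eqref{eq:NLFP} obey closed equations, and sharp rates are known \citep{GHLS,CV,BEHMS}. Exponential convergence without an assumed covariance bound was proved by \citet{RS} for Lipschitz perturbations of quadratic potentials, and by \citet{EF} for potentials with two-sided Hessian bounds.

The closest work is \citet{TCb}. Let $H_0=\KL(\rho_0\|\pi)$. Assuming that $\nabla\Phi$ is Lipschitz and that $\pi$ satisfies a logarithmic Sobolev or Poincar\'e inequality, they show that the decay exponent comes arbitrarily close to that of the benchmark after a warm-up. The leading terms in their warm-up time are
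\[
H_0+\mathrm{cond}(\pi)\times(\text{a logarithm of the initial divergence}).
\]
Here $\mathrm{cond}(\pi)$ is the ratio of the Lipschitz constant of $\nabla\Phi$ to the constant in the functional inequality, minimized over linear changes of variables. They report examples showing that this factor is necessary in their class, which contains non-convex potentials. For log-concave targets $\mathrm{cond}(\pi)$ may be arbitrarily large or infinite. Their bound $\CC(\rho_t)\succeq c\,e^{-2H_0}\Sigma$ avoids it, but leads to a warm-up time that is exponential in $H_0$.

For a finite ensemble, a drift correction which makes $\pi^{\otimes J}$ invariant was found by \citet{NR}, and ergodicity of the corrected system was proved by \citet{GNR}. \citet{TCa} obtained geometric ergodicity and a positive spectral gap for $J\ge d+2$, for smooth potentials that are strongly convex outside a ball. Their Foster--Lyapunov argument gives constants which depend on $\Phi$, $d$ and $J$. Propagation of chaos is known on finite time intervals \citep{Vaes}, and uniformly in time in the Gaussian case \citep{TCb}.

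The gap of the benchmark is the subject of the conjecture of \citet{KLS}. Let $\kappa=\kappa_d\ge1$ be the least constant such that
\begin{equation}\label{eq:KLS}
\Var_\nu(g)\le\kappa\int\langle\nabla g,\CC(\nu)\nabla g\rangle\,\rd\nu
\end{equation}
for all log-concave probability densities $\nu$ on $\R^d$ and all $g\in H^1(\nu)$. \citet{Kl} proved that $\kappa_d=O(\ln(d+1))$. The recent preprints \citet{BKL}, \citet{SZ} and \citet{BK} prove that $\sup_d\kappa_d<\infty$; the last gives $\kappa_d\le25$. We keep $\kappa$ visible in all results, so that those preprints are needed only to regard it as an absolute constant.

\subsection{Our Contribution}

The results, which hold for every log-concave target, are as follows.
\begin{itemize}
\item The Fisher information weighted by $\CC(\rho)$ controls the squared Hellinger distance from $\rho$ to $\pi$, however degenerate $\CC(\rho)$ may be (Theorem \ref{t:SW}).
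\item Solutions of \eqref{eq:NLFP} satisfy $\CC(\rho_t)\succeq\Sigma/2$ after time $O(H_0)$. They converge in $\chi^2$, and in entropy under a logarithmic Sobolev inequality, with exactly the exponent of the benchmark (Theorem \ref{t:MF}). No condition number appears. This result and the previous one extend to bounded non-convex perturbations.
\item The corrected particle system has spectral gap at least $c\,(1-(d+1)/J)^{51}$ for all $J\ge d+2$ (Theorem \ref{t:gap}). For $J\ge\max\{2d,d+2\}$ its time-averaged one-particle law approaches $\pi$ in time $O(H_0)$, uniformly in $J$ and $d$ (Corollary \ref{c:part}).
\item The linear dependence on $H_0$ is optimal, and the spectral gap must degenerate polynomially as $J$ decreases to $d+2$ (Section \ref{sec:S}).
\end{itemize}

Section \ref{sec:DSS} fixes the dynamical systems and the results quoted from the literature. Section \ref{sec:TP} contains the main theorems, Section \ref{sec:S} examines their sharpness, and Section \ref{sec:C} lists what remains open.

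\section{Dynamical Systems Setting}\label{sec:DSS}

In this section we describe the targets, the particle system and the mean-field equation. We write $a\lesssim b$ if $a\le cb$ for an absolute constant $c$. Everything below is affine invariant, so we may take $\pi$ isotropic ($m(\pi)=0$, $\Sigma=I_d$) when convenient.

\subsection{The Target}

We say that $\pi$ is \emph{$\omega$-log-concave} if $\pi\propto e^{-V}\pi_0$, where $\pi_0$ is a log-concave probability density and $\sup V-\inf V\le\omega$. The support need not be all of $\R^d$. The log-concave case is $\omega=0$. A posterior with Gaussian prior, Gaussian noise and bounded forward map has $\omega<\infty$.

The space $H^1(\pi)$ consists of the $g\in L^2(\pi)$ whose weak gradient, on the interior of the support, lies in $L^2(\pi)$. For a probability density $\rho=f\pi$ and a matrix $\Lambda\succ0$ define
\[
\mI_\Lambda(\rho\|\pi)=4\int\langle\nabla\sqrt f,\Lambda\nabla\sqrt f\rangle\,\rd\pi,\qquad
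\chi^2(\rho\|\pi)=\Var_\pi(f),\qquad h(\rho)^2=\Var_\pi(\sqrt f),
\]
with $\mI_\Lambda=\infty$ if $\sqrt f\notin H^1(\pi)$. The quantity $h$ is equivalent to the Hellinger distance. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{eq:div}
\tfrac14\|\rho-\pi\|_{L^1}^2\le h(\rho)^2\le\KL(\rho\|\pi)\le\ln\bigl(1+\chi^2(\rho\|\pi)\bigr).
\end{equation}
Let $\lambda_{\rm P}$ and $\lambda_{\rm LS}$ be the largest constants for which
\[
\lambda_{\rm P}\Var_\pi(g)\le\int\langle\nabla g,\Sigma\nabla g\rangle\,\rd\pi,\qquad
2\lambda_{\rm LS}\KL(\rho\|\pi)\le\mI_\Sigma(\rho\|\pi).
\]
Then $0\le\lambda_{\rm LS}\le\lambda_{\rm P}\le1$, and $\lambda_{\rm P}\ge1/\kappa$ if $\pi$ is log-concave. The benchmark equation contracts $\chi^2$ and $\KL$ with exponents $2\lambda_{\rm P}$ and $2\lambda_{\rm LS}$ respectively.

Besides \eqref{eq:KLS} we quote two results.
\begin{itemize}
\item[(CW)] \citep[Theorem 8]{CW} There is an absolute constant $c_0\ge1$ such that $\nu\bigl(p\le s^2\int p\,\rd\nu\bigr)\le c_0s$ for every $s>0$, every log-concave probability density $\nu$ and every non-zero polynomial $p\ge0$ of degree at most two.
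\item[(RI)] \citep{SS} An $n\times n$ orthogonal projection of rank $k\ge1$ has a principal submatrix of size $\max\{1,\lfloor k/4\rfloor\}$ whose eigenvalues are all at least $k/(4n)$. This is the restricted invertibility theorem with parameter $1/2$; for $k<4$ take the largest diagonal entry.
\end{itemize}

\subsection{The Finite Ensemble}

Let $U=(u^{(1)},\dots,u^{(J)})$ have empirical mean $\bar u$ and covariance $\bC(U)=\frac1J\sum_j(u^{(j)}-\bar u)\otimes(u^{(j)}-\bar u)$. The corrected system is
\begin{equation}\label{eq:ALDI}
\dot u^{(j)}=-\bC(U)\nabla\Phi(u^{(j)})+\frac{d+1}{J}(u^{(j)}-\bar u)+\sqrt{2\bC(U)}\,\dot{\mathbf W}^{(j)}.
\end{equation}
It is reversible with respect to $\Pi=\pi^{\otimes J}$, with Dirichlet form
\[
\mE(F)=\int\sum_{j=1}^J\langle\nabla_jF,\bC(U)\nabla_jF\rangle\,\rd\Pi .
\]
We prove inequalities for bounded Lipschitz $F$, and they pass to the closure of the form. We let $\mu_t$ evolve under the Markov semigroup of this closure. This makes sense for any log-concave $\pi$, and it is the law of \eqref{eq:ALDI} in the non-explosive settings of \citet{GNR} and \citet{TCa}.

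\subsection{Mean Field Limit}

Given a continuous path of matrices $\Lambda_t\succ0$ and $f_0\in L^2(\pi)$, the linear problem
\begin{equation}\label{eq:lin}
\frac{\rd}{\rd t}\int\varphi f_t\,\rd\pi=-\int\langle\nabla\varphi,\Lambda_t\nabla f_t\rangle\,\rd\pi\qquad\forall\varphi\in H^1(\pi)
\end{equation}
has a unique solution in $C([0,T];L^2(\pi))\cap L^2(0,T;H^1(\pi))$ for each $T$. The solution operators are Markov and preserve $\pi$, so they extend to $L^1(\pi)$ and do not increase $h$. For $\rho_t=f_t\pi$ we have the standard dissipation relations
\begin{equation}\label{eq:diss}
\KL(\rho_t\|\pi)+\int_s^t\mI_{\Lambda_r}(\rho_r\|\pi)\,\rd r\le\KL(\rho_s\|\pi),\qquad
\frac{\rd}{\rd t}\chi^2(\rho_t\|\pi)=-2\int\langle\nabla f_t,\Lambda_t\nabla f_t\rangle\,\rd\pi,
\end{equation}
whenever the initial divergence is finite. By a \emph{solution} of \eqref{eq:NLFP} we mean a curve of probability densities with finite second moments such that $\Lambda_t=\CC(\rho_t)$ is continuous and $\rho_t$ is the corresponding linear evolution. For Lipschitz $\nabla\Phi$ and initial data of finite entropy and variance, solutions are constructed in \citet[Theorem 1.1]{TCb}. The following covers non-smooth targets.

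\begin{lemma}
If $\pi$ is $\omega$-log-concave and $\chi^2(\rho_0\|\pi)<\infty$, then \eqref{eq:NLFP} has a unique global solution.
\end{lemma}

\begin{proof}
The probability densities $f$ with $\|f\|_{L^2(\pi)}\le\|f_0\|_{L^2(\pi)}$ form a weakly compact set. On it, $f\mapsto\CC(f\pi)$ is weakly continuous, Lipschitz and positive definite, because $\pi$ has moments of all orders. So its values lie in a compact convex set $\mathcal K$ of positive-definite matrices. For $\Lambda\in C([0,T];\mathcal K)$, \eqref{eq:diss} bounds $\int_0^T\|\nabla f_t\|_{L^2(\pi)}^2\rd t$ uniformly. Taking polynomials of degree at most two in \eqref{eq:lin} then shows that $t\mapsto\CC(f_t\pi)$ is uniformly $\frac12$-H\"older. For two paths $\Lambda,\Lambda'$ the energy estimate gives
\[
\frac{\rd}{\rd t}\|f_t-f'_t\|_{L^2(\pi)}^2\le c_{\mathcal K}|\Lambda_t-\Lambda_t'|^2\|\nabla f_t\|_{L^2(\pi)}^2 .
\]
Existence follows from Schauder's theorem and uniqueness from Gronwall's lemma.
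\end{proof}

\section{Theoretical Properties}\label{sec:TP}

In Subsection \ref{ssec:SW} we show that a density which is much narrower than $\pi$ in some direction must dissipate entropy at a definite rate. Subsection \ref{ssec:MF} applies this to \eqref{eq:NLFP}, and Subsection \ref{ssec:FE} to \eqref{eq:ALDI}.

\subsection{A Covariance-Weighted Inequality}\label{ssec:SW}

The next lemma underlies the whole paper. Its proof uses the entropy projection of $\pi$ onto a second-moment constraint, in the sense of \citet{Cs}. The projection has a good Poincar\'e constant. After a truncation it is also proportional to $\pi$ on the region of interest.

\begin{lemma}\label{l:key}
Let $\pi$ be log-concave, $a\in\R^d$, $A\succ0$ and $R>0$. Suppose that
\begin{equation}\label{eq:wide}
\int(u-a)\otimes(u-a)\,\rd\pi\not\preceq R^2A .
\end{equation}
Then there is $Q\succeq0$ with $\Tr(QA)=1$ such that $N(u)=\langle u-a,Q(u-a)\rangle^{1/2}$ satisfies
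\begin{equation}\label{eq:key}
\int_{\{N<r\}}g^2\,\rd\pi\le\frac{4c_0r}{R}\int g^2\,\rd\pi+4\kappa R^2\int\langle\nabla g,A\nabla g\rangle\,\rd\pi
\end{equation}
for all $r>0$ and $g\in H^1(\pi)$. Moreover $Q$ can be chosen as a Borel function of $(a,A)$.
\end{lemma}

\begin{proof}
By an affine change of variables, take $a=0$ and $A=I_d$. Put $r_0=R/(2c_0)\le R/2$. Only $r\le r_0$ needs proof. If $\pi(N\le R/2)=0$ for some $Q\succeq0$ of unit trace, that $Q$ will do, so assume there is no such $Q$.

On the cone $\{P\succeq0\}$ consider the continuous convex function
\[
\psi(P)=\ln\int e^{-\langle u,Pu\rangle}\,\rd\pi+R^2\Tr P .
\]
For each $Q\succeq0$ of unit trace, $\psi(sQ)\ge\ln\pi(N\le R/2)+\frac34R^2s\to\infty$ as $s\to\infty$. Hence the closed convex set $\{\psi\le0\}$ contains $0$ but no ray from $0$, and so it is compact. Let $P$ be a minimizer of $\psi$, and let $\nu\propto e^{-\langle u,Pu\rangle}\pi$. Differentiating $\psi$ in the positive semi-definite directions, and along $\pm P$, gives
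\[
\int u\otimes u\,\rd\nu\preceq R^2I_d,\qquad\int\langle u,Pu\rangle\,\rd\nu=R^2\Tr P .
\]
By \eqref{eq:wide}, $P\ne0$. Set $Q=P/\Tr P$. Then $\int N^2\rd\nu=R^2$, and (CW) gives $\nu(N\le r)\le c_0r/R$. In particular $\nu(N>r_0)\ge\frac12$.

Now define the probability density
\[
\nu'\propto\exp\bigl(-\Tr P\,\max\{N^2,r_0^2\}\bigr)\,\pi\ \propto\ \exp\bigl(-\Tr P\,(r_0^2-N^2)_+\bigr)\,\nu .
\]
The first expression shows that $\nu'$ is log-concave. The second shows that $\nu'\le2\nu$. Therefore $\CC(\nu')\preceq2R^2I_d$, and $B=\{N<r\}$ has $\nu'(B)\le2c_0r/R$. By \eqref{eq:KLS},
\[
\int_Bg^2\,\rd\nu'\le2\nu'(B)\Bigl(\int g\,\rd\nu'\Bigr)^2+2\Var_{\nu'}(g)
\le\frac{4c_0r}{R}\int g^2\,\rd\nu'+4\kappa R^2\int|\nabla g|^2\,\rd\nu' .
\]
The density $\rd\nu'/\rd\pi$ equals its maximum value everywhere on $B$. Dividing by that value gives \eqref{eq:key}.

Finally, the triples $(a,A,Q)$ with $Q\succeq0$ and $\Tr(QA)=1$ for which \eqref{eq:key} holds for all $r,g$ form a closed subset of $\{A\succ0\}$, by Fatou's lemma. Its sections in $Q$ are compact and locally bounded, so a Borel selection exists.
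\end{proof}

\begin{theorem}\label{t:SW}
Let $\pi$ be $\omega$-log-concave, and put $K=2^{13}c_0^2\,\kappa\,e^{2\omega}$. If $g\in H^1(\pi)$ and $\rho=g^2\pi$ is a probability density with finite second moment, then
\begin{equation}\label{eq:SW}
\Var_\pi(g)\le K\int\langle\nabla g,\CC(\rho)\nabla g\rangle\,\rd\pi .
\end{equation}
In particular $h(\rho)^2\le\frac K4\,\mI_{\CC(\rho)}(\rho\|\pi)$.
\end{theorem}

Linearizing \eqref{eq:SW} about $g=1$ gives $\lambda_{\rm P}\ge1/K$. Thus the best constant in \eqref{eq:SW}, over all log-concave targets, equals $\kappa$ up to an absolute factor. One cannot replace $h^2$ by the relative entropy. Indeed, for $\pi=\N(0,1)$ and $\rho=\N(0,v)$ with $v\to0$, the entropy diverges while $\mI_{\CC(\rho)}(\rho\|\pi)=(1-v)^2$.

\begin{proof}
Suppose first that $\omega=0$. Take $a=m(\rho)$, $A=\CC(\rho)$ and $R=32c_0$, and write $D=\int\langle\nabla g,A\nabla g\rangle\rd\pi$. If \eqref{eq:wide} fails, then $\Sigma\preceq R^2A$, and \eqref{eq:KLS} gives $\Var_\pi(g)\le\kappa R^2D$.

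If \eqref{eq:wide} holds, take $N$ from Lemma \ref{l:key}. Since $\int N^2\rd\rho=\Tr(QA)=1$, we have $\rho(N<2)\ge\frac34$. So \eqref{eq:key} with $r=2$ gives $\frac34\le\frac14+4\kappa R^2D$. Hence $\Var_\pi(g)\le1\le8\kappa R^2D=KD$.

For $\omega>0$ we use the perturbation argument of \citet{HS}. We have $b\,\pi_0\le\pi\le b\,e^\omega\pi_0$ for some $b>0$. The probability density $\tilde\rho\propto g^2\pi_0$ satisfies $\tilde\rho\le e^\omega\rho$, so that $\CC(\tilde\rho)\preceq e^\omega\CC(\rho)$. Also $\Var_\pi(g)\le b\,e^\omega\Var_{\pi_0}(g)$. Apply the case $\omega=0$ to $\pi_0$ and $g/\|g\|_{L^2(\pi_0)}$, and then use $b\,\pi_0\le\pi$.
\end{proof}

\subsection{Mean Field Problem}\label{ssec:MF}

We first note that a small value of $h$ forces a good covariance. The corresponding statement for $\chi^2$ appears in the proof of \citet[Proposition 4.3]{TCb}.

\begin{lemma}\label{l:cov}
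If $\pi$ is $\omega$-log-concave and $\rho$ has finite second moment, then
$\CC(\rho)\succeq\bigl(1-5\lambda_{\rm P}^{-1/2}h(\rho)\bigr)\Sigma$.
\end{lemma}

\begin{proof}
Take $\pi$ isotropic and $|\theta|=1$. Let $\ell(u)=\langle\theta,u-m(\rho)\rangle$ and $s^2=\int\ell^2\rd\pi\ge1$. The Poincar\'e inequality gives $\Var_\pi(\ell^2)\le4s^2/\lambda_{\rm P}$. Write $\sqrt{\rho/\pi}=\sqrt{1-h^2}+w$, where $\int w\,\rd\pi=0$ and $\|w\|_{L^2(\pi)}=h$. Then
\[
\langle\theta,\CC(\rho)\theta\rangle=\int\ell^2\,\rd\rho\ge(1-h^2)s^2-2h\Var_\pi(\ell^2)^{1/2}\ge s^2\bigl(1-5\lambda_{\rm P}^{-1/2}h\bigr).
\]
This proves the claim when the bracket is positive, and otherwise the claim is trivial.
\end{proof}

\begin{theorem}\label{t:MF}
Let $\pi$ be $\omega$-log-concave and $K$ as in Theorem \ref{t:SW}. Let $\rho_t$ solve \eqref{eq:NLFP} with $H_0=\KL(\rho_0\|\pi)<\infty$, and put $T=25KH_0/\lambda_{\rm P}\le25K^2H_0$. Then the following hold for all $t>0$.
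\begin{itemize}
\item[(i)] $\|\rho_t-\pi\|_{L^1}^2\le KH_0/t$ and $\CC(\rho_t)\succeq\bigl(1-\frac12\sqrt{T/t}\bigr)\Sigma$.
\item[(ii)] $\KL(\rho_t\|\pi)\le H_0\exp\bigl(51K(1+H_0)-2\lambda_{\rm LS}t\bigr)$.
\item[(iii)] If $\mR_0=\ln(1+\chi^2(\rho_0\|\pi))<\infty$, then
$\chi^2(\rho_t\|\pi)\le\chi^2(\rho_0\|\pi)\exp\bigl(51K(1+\mR_0)-2\lambda_{\rm P}t\bigr)$.
\end{itemize}
\end{theorem}

For log-concave $\pi$, both $K$ and $1/\lambda_{\rm P}$ are $O(\kappa)$. So $\chi^2(\rho_t\|\pi)\le\delta$ after a time $O(1+\mR_0+\ln(1/\delta))$, for $\delta<1$. This is the order that the spectral gap gives for the benchmark.

If $D^2\Phi\succeq\lambda_0I_d$, the Bakry--\'Emery criterion gives $\lambda_{\rm LS}\ge\lambda_0\lambda_{\min}(\Sigma)$. Then (ii) and Talagrand's inequality give $\CC(\rho_t)\to\Sigma$, so any $\alpha$ in \eqref{eq:old} satisfies $\alpha\le\lambda_{\min}(\Sigma)$. Thus (ii) gives at least the rate of \citet{GHLS}, without their hypothesis on the solution.

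\begin{proof}
Write $h_t=h(\rho_t)$ and $e_t=5\lambda_{\rm P}^{-1/2}h_t$. Since $h_t$ is non-increasing, Theorem \ref{t:SW} and \eqref{eq:diss} give
\[
t\,h_t^2\le\int_0^th_s^2\,\rd s\le\frac K4\int_0^t\mI_{\CC(\rho_s)}(\rho_s\|\pi)\,\rd s\le\frac{KH_0}{4}.
\]
Hence $e_t\le\frac12\sqrt{T/t}$, and (i) follows from \eqref{eq:div} and Lemma \ref{l:cov}.

We prove (ii) and (iii) together. Let $(D_t,\gamma,\mR)$ stand for $(\KL(\rho_t\|\pi),\lambda_{\rm LS},H_0)$ or for $(\chi^2(\rho_t\|\pi),\lambda_{\rm P},\mR_0)$. We may assume $\gamma>0$. In both cases $h_t^2\le D_t$, $D_0\le e^{\mR}$ and $\gamma T\le25K\mR$. By \eqref{eq:diss} and Lemma \ref{l:cov},
\begin{equation}\label{eq:gron}
D_t\le D_0\exp\Bigl(-2\gamma\int_0^t(1-e_s)_+\,\rd s\Bigr)\le D_0\exp\Bigl(-2\gamma t+2\gamma\int_0^\infty e_s\,\rd s\Bigr).
\end{equation}
Put $T_1=T+\mR/\gamma$. Then
\[
2\gamma\int_0^{T_1}e_s\,\rd s\le2\gamma\sqrt{TT_1}\le\gamma(T+T_1)\le51K\mR .
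\]
For $s\ge T$ we have $e_s\le\frac12$. The first inequality in \eqref{eq:gron} therefore gives $h_t^2\le D_0e^{-\gamma(t-T)}\le e^{-\gamma(t-T_1)}$ for $t\ge T_1$. Consequently
\[
2\gamma\int_{T_1}^\infty e_s\,\rd s\le20\lambda_{\rm P}^{-1/2}\le20\sqrt K .
\]
Inserting these two bounds in \eqref{eq:gron} completes the proof.
\end{proof}

\subsection{Finite Ensemble Problem}\label{ssec:FE}

In this subsection $\pi$ is log-concave, and in the proofs it is isotropic. We put
\[
\eps=\eps(J)=1-\frac{d+1}{J}.
\]
Let $z_j=(1,u^{(j)})\in\R^{d+1}$. For $S\subseteq\{1,\dots,J\}$, let $\bar u_S$ and $\bC_S$ be the empirical mean and covariance of the particles in $S$, and define
\[
M_S=\sum_{j\in S}z_j\otimes z_j,\qquad\sigma_S=\lambda_{\min}\bigl(M_S/|S|\bigr)^{1/2}.
\]
We drop the subscript when $S$ is the whole ensemble. An affine function $\ell(u)=\langle w,(1,u)\rangle$ has $\int\ell^2\rd\pi=|w|^2$ and $\sum_{j\in S}\ell(u^{(j)})^2=\langle w,M_Sw\rangle$. So $\sigma_S$ is small exactly when some affine function is much smaller on $S$ than under $\pi$. Both $M_S$ and $|S|\bC_S$ increase with $S$, and $\bC_S\succeq\sigma_S^2I_d$. Almost surely $M_S\succ0$ and $\bC_S\succ0$ whenever $|S|\ge d+1$.

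The function $\sigma_S$ is Lipschitz. At a point of differentiability with $\sigma_S>0$, let $w=(b,\theta)$ be a minimizing unit vector. Then $\nabla_j\sigma_S=\ell(u^{(j)})\theta/(|S|\sigma_S)$ for $j\in S$, and hence
\begin{equation}\label{eq:carre}
\sum_{j\in S}\langle\nabla_j\sigma_S,\bC_S\nabla_j\sigma_S\rangle=\frac{\langle\theta,\bC_S\theta\rangle}{|S|}\le\frac{\sigma_S^2}{|S|}.
\end{equation}

The main step is to show that a function cannot concentrate on degenerate ensembles without having large energy. We apply Lemma \ref{l:key} to one particle at a time, with $(a,A)$ computed from a subset of the others. The subset must be well chosen, yet must not depend on the particle being moved. We arrange this with exponential weights, as in the exponential mechanism of \citet{MT}.

\begin{proposition}\label{p:hardy}
There are absolute constants $c_1\in(0,1)$ and $c_2$ such that, for isotropic log-concave $\pi$, all $J\ge d+2$, all $\eta\in(0,1)$ and all bounded Lipschitz $F$,
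\[
\int_{\{\sigma\le c_1\eta\eps^6\}}F^2\,\rd\Pi\le\eta\int F^2\,\rd\Pi+\frac{c_2\kappa}{\eta^2\eps^{17}J}\,\mE(F).
\]
\end{proposition}

\begin{proof}
Let $q=\max\{1,\lfloor\eps J/4\rfloor\}$, so that $q\ge\eps J/8$. Throughout the proof $S$ ranges over the sets of size $J-q$. This size is at least $d+1$ and at least $J/2$. In particular $\bC_S\preceq2\bC(U)$ and $\sigma_S^2\le2\sigma^2$. Put $r=8/\eps$, and let $R\ge1$ be a parameter.

\emph{Step 1: the sets $B_S$.} Suppose that \eqref{eq:wide} fails for $(a,A)=(\bar u_S,\bC_S)$. Then every affine $\ell$, with gradient $\theta$, satisfies
\[
\int\ell^2\,\rd\pi\le2\ell(a)^2+2R^2\langle\theta,A\theta\rangle\le\frac{2R^2}{|S|}\sum_{j\in S}\ell(u^{(j)})^2,
\]
so that $\sigma_S^2\ge1/(2R^2)$. Thus \eqref{eq:wide} holds for every $S$ on the event
\[
G=\{\sigma\le1/(3R)\}.
\]
When \eqref{eq:wide} holds, let $N_S$ be given by Lemma \ref{l:key} and put $B_S=\{N_S<r\}$. Otherwise put $B_S=\emptyset$. The set $B_S$ depends only on the particles in $S$. Define
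\[
k(S)=\#\{j\notin S:\ u^{(j)}\in B_S\}.
\]

\emph{Step 2: almost surely on $G$, some $S$ has $k(S)\ge q/2$.} Let $Z$ be the matrix with rows $z_j$. Then $P=I_J-ZM^{-1}Z^\top$ is an orthogonal projection of rank $\eps J$. For a set of indices $E$, the matrices $I-P_{EE}$ and $M^{-1/2}M_EM^{-1/2}$ have the same non-zero eigenvalues. Hence, for $0<p\le1$,
\begin{equation}\label{eq:dual}
P_{EE}\succeq pI\quad\Longrightarrow\quad M_{E^c}\succeq pM .
\end{equation}
By (RI) there is therefore an $S$ with $M_S\succeq\frac\eps4M$. The function $N_S^2$ is a sum of squares of affine functions, and $\sum_{j\in S}N_S(u^{(j)})^2=|S|\Tr(Q\bC_S)=|S|$. It follows that
\[
\sum_{j\notin S}N_S(u^{(j)})^2\le\frac{4J}{\eps}\le\frac q2\,r^2 .
\]
So at most $q/2$ of the $q$ particles outside $S$ have $N_S\ge r$.

\emph{Step 3: the weights.} Put $\beta=(3J/q)^4\le(24/\eps)^4$. The number of sets $S$ is $\binom Jq\le\beta^{q/4}$. Let $W$ be the probability vector with $W(S)\propto\beta^{k(S)}$. Its Shannon entropy is at most $\frac q4\ln\beta$, and its normalizing constant is at least $\beta^{\max k}$. So on $G$
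\[
\sum_SW(S)k(S)\ge\max_Sk(S)-\frac q4\ge\frac q4 .
\]
For each $j$, let $W_j$ be the probability vector on the sets $S\not\ni j$ with $W_j(S)\propto\beta^{k_j(S)}$, where $k_j(S)$ is the count $k(S)$ with particle $j$ left out. Then $W_j$ does not depend on $u^{(j)}$. Since $k(S)-1\le k_j(S)\le k(S)$, we have $W_j(S)\ge W(S)/\beta$. Therefore, almost surely,
\begin{equation}\label{eq:cover}
\frac{q}{4\beta}\,\mathbf 1_G\le\sum_{j=1}^J\sum_{S\not\ni j}W_j(S)\,\mathbf 1\{u^{(j)}\in B_S\}.
\end{equation}

\emph{Step 4: integration.} Multiply \eqref{eq:cover} by $F^2$ and integrate against $\Pi$. In the $j$th term integrate first in $u^{(j)}$, on which neither $W_j$ nor $B_S$ depends, and apply \eqref{eq:key}. Since $\bC_S\preceq2\bC(U)$, we obtain
\[
\frac{q}{4\beta}\int_GF^2\,\rd\Pi\le\frac{4c_0rJ}{R}\int F^2\,\rd\Pi+8\kappa R^2\mE(F).
\]
Now $4\beta/q\lesssim\eps^{-5}/J$ and $r=8/\eps$. Taking $R$ to be a large absolute multiple of $\eta^{-1}\eps^{-6}$ gives the result.
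\end{proof}

Write $\Var_jF$ for the variance of $F$ in $u^{(j)}\sim\pi$, the other particles being fixed. The next theorem says that the diffusion \eqref{eq:ALDI} dominates the process which resamples each particle exactly from $\pi$ at unit rate.

\begin{theorem}\label{t:gap}
There is an absolute constant $c_3$ such that, for every log-concave $\pi$ on $\R^d$, every $J\ge d+2$ and every $F$ in the domain of $\mE$,
\[
\Var_\Pi(F)\le\sum_{j=1}^J\int\Var_jF\,\rd\Pi\le\Theta\,\mE(F),\qquad\Theta=c_3\,\kappa^3\Bigl(1-\frac{d+1}{J}\Bigr)^{-51}.
\]
\end{theorem}

If $J\ge\max\{2d,d+2\}$ then $\eps\ge\frac14$, so that $\Theta\lesssim\kappa^3$. We have not tried to optimize the exponents.

\begin{proof}
The first inequality is that of \citet{ES}. For the second, let $F$ be bounded and Lipschitz with mean zero. Let $S_j$ be the complement of $\{j\}$, and write $\sigma_j=\sigma_{S_j}$, which does not depend on $u^{(j)}$. Where $\sigma_j>\delta$ we have $\bC(U)\succeq\frac12\delta^2I_d$. So by \eqref{eq:KLS}, for any $\delta>0$,
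\begin{equation}\label{eq:split}
\sum_j\int\Var_jF\,\rd\Pi\le\frac{2\kappa}{\delta^2}\,\mE(F)+\sum_j\int_{\{\sigma_j\le\delta\}}F^2\,\rd\Pi .
\end{equation}
We will find $\delta$ and $L'$ with $\kappa\delta^{-2}+L'\lesssim\kappa^3\eps^{-51}$ such that, for every $j$,
\begin{equation}\label{eq:claim}
\int_{\{\sigma_j\le\delta\}}F^2\,\rd\Pi\le\frac1{2J}\int F^2\,\rd\Pi+\frac{L'}{J}\,\mE(F).
\end{equation}
This suffices. Indeed, after inserting \eqref{eq:claim} in \eqref{eq:split}, the term $\frac12\int F^2\rd\Pi$ can be absorbed on the left by the Efron--Stein inequality.

\emph{Case 1: $J\ge d+3$.} Proposition \ref{p:hardy} applies to the $J-1$ particles in $S_j$, with $u^{(j)}$ frozen, and $\eps(J-1)\ge\eps/2$. After integration in $u^{(j)}$, the form that appears is
\[
\mE_j(F)=\int\sum_{i\ne j}\langle\nabla_iF,\bC_{S_j}\nabla_iF\rangle\,\rd\Pi\le2\mE(F).
\]
The choice $\eta=\frac12$ gives $\delta_0\gtrsim\eps^6$ and $L\lesssim\kappa\eps^{-17}$ such that $\int\tilde F^2\rd\Pi\le(L/J)\,\mE_j(\tilde F)$ for every bounded Lipschitz $\tilde F$ vanishing on $\{\sigma_j>\delta_0\}$. Take $\tilde F=\xi F$ with $\xi=\min\{1,(2-2\sigma_j/\delta_0)_+\}$. By \eqref{eq:carre},
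\[
\sum_{i\ne j}\langle\nabla_i\xi,\bC_{S_j}\nabla_i\xi\rangle\le\frac4{J-1}\le\frac8J\qquad\text{almost everywhere}.
\]
Therefore
\[
\int_{\{\sigma_j\le\delta_0/2\}}F^2\,\rd\Pi\le\frac{4L}{J}\,\mE(F)+\frac{16L}{J^2}\int F^2\,\rd\Pi .
\]
If $J\ge32L$, this is \eqref{eq:claim}. If $J<32L$, we instead apply Proposition \ref{p:hardy} to $S_j$ with $\eta=1/(2J)\gtrsim\eps^{17}/\kappa$. This gives \eqref{eq:claim} with $\delta\gtrsim\eps^{23}/\kappa$ and $L'\lesssim\kappa^3\eps^{-51}$.

\emph{Case 2: $J=d+2$.} Now $\eps=1/J$. Proposition \ref{p:hardy} for the whole ensemble, with $\eta=1/(4J)$ and $\delta_1=\frac14c_1J^{-7}$, gives
\begin{equation}\label{eq:two1}
\int_{\{\sigma\le\delta_1\}}F^2\,\rd\Pi\le\frac1{4J}\int F^2\,\rd\Pi+16c_2\kappa J^{18}\mE(F).
\end{equation}
Put $\zeta=1/(256c_0J^{7/2})$ and $\delta=\zeta\delta_1/\sqrt J\gtrsim J^{-11}$. Let $G_i$ be the event $\{M_{S_i}\succeq\delta_1^2I\}$, which does not depend on $u^{(i)}$. The projection $P$ has trace one, so $P_{ii}\ge1/J$ for some $i$. By \eqref{eq:dual}, on $\{\sigma>\delta_1\}$ some $G_i$ occurs. If also $\sigma_j\le\delta$, then $i\ne j$, because $J\delta^2<\delta_1^2$.

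Fix $i\ne j$, and fix the particles other than $u^{(i)}$ so that $G_i$ occurs. The matrix $M'=M_{S_i}-z_j\otimes z_j$ is a sum of $d$ matrices of rank one, so it has a unit null vector $w_0$. By interlacing, its other eigenvalues are at least $\delta_1^2$. If $\sigma_j\le\delta$, there is a unit vector $w$ with
\[
\langle w,M'w\rangle+\langle w,z_i\rangle^2\le J\delta^2=\zeta^2\delta_1^2 .
\]
The component of $w$ orthogonal to $w_0$ then has length at most $\zeta$, and $|\langle w,z_i\rangle|\le\zeta$. Since $|z_i|\ge1$, it follows that $|\langle w_0,z_i\rangle|\le4\zeta|z_i|$. Let $B$ be the set of $u^{(i)}$ satisfying this last inequality. By Markov's inequality and (CW), with $s=4J^{3/2}$,
\[
\pi(B)\le\pi(|z_i|>s)+\pi\bigl(|\langle w_0,z_i\rangle|\le4\zeta s\bigr)\le\frac J{s^2}+4c_0\zeta s=\frac1{8J^2}.
\]
In the variable $u^{(i)}$ we have $\int_BF^2\rd\pi\le2\pi(B)\int F^2\rd\pi+2\kappa\int|\nabla_iF|^2\rd\pi$. On $G_i$ we also have $\bC(U)\succeq\delta_1^2J^{-1}I_d$. Integrating over $G_i$ and summing over $i\ne j$ gives
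\begin{equation}\label{eq:two2}
\int_{\{\sigma>\delta_1,\ \sigma_j\le\delta\}}F^2\,\rd\Pi\le\frac1{4J}\int F^2\,\rd\Pi+2\kappa J\delta_1^{-2}\mE(F).
\end{equation}
Adding \eqref{eq:two1} and \eqref{eq:two2} gives \eqref{eq:claim} with $L'\lesssim\kappa J^{19}$.
\end{proof}

For independent initial particles, $\ln(1+\chi^2(\mu_0\|\Pi))$ is proportional to $J$, so the spectral gap alone gives a time that grows with $J$. The middle term in Theorem \ref{t:gap} removes this growth for the one-particle law.

\begin{corollary}\label{c:part}
In the setting of Theorem \ref{t:gap}, $\chi^2(\mu_t\|\Pi)\le e^{-2t/\Theta}\chi^2(\mu_0\|\Pi)$. If $\mu_0=\rho_0^{\otimes J}$ and $\rho^J_t$ is the one-particle marginal of $\mu_t$, then
\[
\frac1t\int_0^t\|\rho_s^J-\pi\|_{L^1}^2\,\rd s\le\frac{\Theta\,\KL(\rho_0\|\pi)}{t}.
\]
\end{corollary}

\begin{proof}
The first statement is the semigroup form of the spectral gap. For the second, put $F_s=\sqrt{\rd\mu_s/\rd\Pi}$. Entropy dissipation gives $4\int_0^t\mE(F_s)\rd s\le J\,\KL(\rho_0\|\pi)$. The quantity $\int\Var_jF_s\,\rd\Pi$ is the $\mu_s$-average of $h^2$, evaluated at the conditional law of $u^{(j)}$ given the other particles. By \eqref{eq:div}, convexity and exchangeability, it is at least $\frac14\|\rho_s^J-\pi\|_{L^1}^2$. Sum over $j$ and apply Theorem \ref{t:gap}.
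\end{proof}

\section{Sharpness}\label{sec:S}

In this section we test the estimates, first against explicit Gaussian solutions and then against nearly degenerate ensembles.

\subsection{Mean Field Problem}

Let $\pi=\N(0,1)$, so that $\lambda_{\rm P}=\lambda_{\rm LS}=1$. We use the Gaussian solutions found by \citet{GHLS}. One family is $\rho_t=\N(m_0e^{-t},1)$, which attains the exponents in Theorem \ref{t:MF}(ii) and (iii).

Another is $\rho_t=\N(0,v_t)$, with $v_t^{-1}=1+(v_0^{-1}-1)e^{-2t}$. For $v_0\le\frac12$ we have
\[
H_0\le\mR_0=-\tfrac12\ln\bigl(v_0(2-v_0)\bigr)\le-\tfrac12\ln v_0,\qquad v_t\le2v_0e^{2t}\le2e^{2(t-\mR_0)} .
\]
Thus $v_t<1/25$, and hence $\|\rho_t-\pi\|_{L^1}>1$, for all $t\le\mR_0-2$. Since $H_0\to\infty$ as $v_0\to0$, the delays of order $H_0$ and $\mR_0$ in Theorem \ref{t:MF} cannot be reduced.

\subsection{Finite Ensemble Problem}

\begin{proposition}\label{p:upper}
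For every log-concave $\pi$ and every $J\ge d+2$, the spectral gap $\lambda_J$ of $\mE$ satisfies
\[
\lambda_J\le\min\Bigl\{1,\frac{(J-d)^2}{4J}\Bigr\}.
\]
\end{proposition}

So $\lambda_J$ is exactly of order one for $J\ge\max\{2d,d+2\}$, while $\lambda_{d+2}\le1/(d+2)$ for every target.

\begin{proof}
Take $\pi$ isotropic. For a unit vector $\theta$, the function $F=\langle\theta,\bar u\rangle$ has variance $1/J$ and $\mE(F)=(J-1)/J^2$. This gives $\lambda_J\le1$.

For the second bound we use the classical argument that a spectral gap implies exponential integrability \citep{AS}. Let $b>0$ satisfy $b^2/J<\lambda_J$, and put $F=\max\{\sigma,\delta\}^{-b}$. By \eqref{eq:carre}, $\mE(F)\le(b^2/J)\int F^2\rd\Pi$. Hence, for any $s>0$,
\[
\Bigl(1-\frac{b^2}{J\lambda_J}\Bigr)^{1/2}\|F\|_{L^2(\Pi)}\le\int F\,\rd\Pi\le s+\Pi(\sigma^{-b}>s)^{1/2}\|F\|_{L^2(\Pi)} .
\]
Taking $s$ large and then $\delta\to0$ shows that $\sigma^{-2b}$ is integrable.

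On the other hand, $\pi$ is bounded below on some ball. Place $d$ particles in the concentric ball of half the radius, and place the other $J-d$ in the full ball, within distance $\delta$ of the hyperplane through the first $d$. Then $\sigma\le\delta$. So $\Pi(\sigma\le\delta)\ge c\,\delta^{J-d}$ for small $\delta$, with $c=c(\pi,J)>0$. This forces $2b<J-d$. Letting $b^2\uparrow J\lambda_J$ finishes the proof.
\end{proof}

\section{Conclusions}\label{sec:C}

We have shown that, for log-concave targets, covariance preconditioning achieves the guarantees of the ideal fixed preconditioner up to constants. This holds for the mean-field equation, with a delay of optimal order, and for ensembles whose size is a constant factor larger than the dimension. Both results come from Lemma \ref{l:key}, which uses convexity where earlier arguments used a Lipschitz bound on $\nabla\Phi$.

Several questions remain. When $J-d=o(d)$, the bounds of Theorem \ref{t:gap} and Proposition \ref{p:upper} do not match, and we do not know whether the gap is always of order $\min\{1,(J-d)^2/J\}$. Our absolute constants are large, so that for smooth and well-conditioned targets the warm-up bound of \citet{TCb} is numerically better. Finally, the analysis concerns continuous time and exact gradients. It does not address time discretization, or the derivative-free approximation used by the ensemble Kalman sampler for nonlinear forward maps.

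\end{document}
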